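\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ens}{\mathcal{E}ns}
\newcommand{\Rel}{\mathcal{R}el}
\newcommand{\Cmd}{Cmd_0}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wT}{\widetilde{T}}

\begin{document}

\title{A short proof of Tannaka recognition for pointed topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubuc and Szyld attached to each pointed topos a Tannakian context over sup-lattices. They showed that its lifting functor is an equivalence exactly when the Galois lifting is one, and hence, by the Joyal--Tierney representation theorem, exactly when the topos is connected atomic. We give a short proof of all these statements, the representation theorem included. The comparison of the two contexts reduces to multiplying matrices over a locale, and the representation theorem to two computations in the Tannakian coend. Neither descent theory nor induction on covers is needed.
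\end{abstract}

\maketitle

{\bf Introduction.} A point of a topos, with inverse image $F:\E\to\Ens$, gives rise to two representation problems. The Galois problem asks whether $\E$ is the category of actions of the localic group $Aut(F)$. The Tannakian problem asks whether the category of relations of $\E$ is the category of comodules, on power sets, over a certain coend in sup-lattices. Dubuc and Szyld \cite[Theorems 6.1 and 6.4]{DS} proved that the two answers agree, and that they are positive just for connected atomic topoi. The purpose of this paper is to prove this from the definitions.

\vspace{1ex}

The proof in \cite{DS}, also given in \cite{S}, compares the two contexts through a calculus of diagrams, and then quotes the solution of the Galois problem. That solution is due to Joyal and Tierney \cite[VIII.3, Theorem 1]{JT}, who obtain it from descent along open surjections. Dubuc \cite{D} gave a proof without descent, which builds a site for $Aut(F)$ and analyses its covers by transfinite induction. The extension of \cite{DS} to localic points over an arbitrary base \cite{DS2} again takes the Galois theorem from \cite{JT}. That extension is not treated here.

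We argue in the opposite direction. Once $Aut(F)$ is identified with the coend, it has a presentation as a \emph{sup-lattice}, and this has two consequences. First, a generator is nonzero as soon as one natural \emph{relation} on $F$ witnesses it. In an atomic topos, ``lying in the same atom'' is such a relation, and transitivity on atoms follows at once. Second, every element is a supremum of generators, and one use of the comultiplication then shows that every action is covered by subobjects of actions coming from $\E$. These two observations replace the Galois theory quoted in \cite{DS}.

\vspace{1ex}

{\bf Contents.}

Put $T=\Rel(F)$, $G=Aut(F)$ and $H=End^\vee(T)$. The liftings $\wF$ and $\wT$ fit in a diagram
$$
\xymatrix{
\beta^G \ar[r] & \Rel(\beta^G) \ar@{=}[r] & \Cmd(H) \\
\E \ar[u]^{\wF} \ar[r] & \Rel(\E). \ar[u] \ar[ur]_{\wT}
}
$$
Sections \ref{matrices} to \ref{contexts} establish the two comparison theorems of \cite{DS}: \emph{$\Rel(\beta^G)=\Cmd(G)$ for every localic group $G$} (Theorem \ref{comod}), and \emph{$End^\vee(T)\cong Aut(F)$ for every pointed topos} (Theorem \ref{HG}). Section \ref{mainsec} contains the two observations above and the conclusion: \emph{$\wF$ is an equivalence if and only if $\wT$ is, if and only if $\E$ is connected atomic} (Theorem \ref{main}). We use only the basic facts recalled in section \ref{background}.

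The definitions and the plan of sections \ref{matrices} to \ref{contexts} come from \cite{DS}, as do the ideas behind Propositions \ref{intertwine}, \ref{cones} and \ref{locale}. Matrix notation shortens the proofs considerably. Proposition \ref{inverse} is classical for finite Boolean and lattice matrices \cite{L}, \cite{Gi}, and calculations of this kind are standard in allegories \cite{FS}. Studying a locale through a sup-lattice presentation is a method of \cite{JT} and \cite{AV}. The relation used in Proposition \ref{transitive} is a form of the back-and-forth system of an atomic model (compare \cite{C}). The last step follows the familiar pattern by which a hyperconnected localic morphism is an equivalence \cite[A4.6]{J}.

\section{Background and notation}\label{background}

We work in classical set theory, and topos means Grothendieck topos.

\begin{para}{\bf Sup-lattices and locales} (see \cite{JT}).\label{sup}
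A map of sup-lattices is \emph{linear} if it preserves all suprema. The tensor product classifies bilinear maps and has unit $2=\{0,1\}$. The power set $\ell S$ is the free sup-lattice on the set $S$. Linear maps $\ell S\to\ell S'$ are relations, and $L\otimes\ell S=L^S$.

For $v\in L$ define $\chi_v:L\to2$ by $\chi_v(x)=1\iff x\not\le v$. This map is linear. Applying $\chi_0\otimes\chi_0$ shows that $x\otimes y\neq0$ whenever $x\neq0$ and $y\neq0$.

A \emph{locale} is a sup-lattice in which $\wedge$ is bilinear, and its morphisms are the linear maps preserving $\wedge$ and $1$. The tensor product of two locales is their coproduct. A \emph{localic group} is a locale $G$ with locale morphisms $w:G\to G\otimes G$, $e:G\to2$ and $\iota:G\to G$ satisfying the Hopf algebra axioms.
\end{para}

\begin{para}{\bf Topoi.}
Throughout, $\E$ is a topos and $F:\E\to\Ens$ preserves finite limits and all colimits. In particular $F$ preserves images and unions. So it extends to a functor $T=\Rel(F)$ on the category $\Rel(\E)$ of relations, which sends $R\subset X\times Y$ to $FR\subset FX\times FY$.

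An \emph{atom} is a nonzero object with no proper nonzero subobject. Any arrow from a nonzero object to an atom is epi. The topos is \emph{atomic} if every object is a coproduct of atoms (see \cite{BD} for equivalent definitions). The subobjects of $X$ are then the unions of atoms of $X$. An atomic topos is \emph{connected} if $1$ is an atom.
\end{para}

\section{Preliminaries on matrices over a locale}\label{matrices}

A \emph{matrix} over a locale $L$ is a function $A:S\times S'\to L$, where $S,S'$ are sets. If $S=S'$ we call it a matrix \emph{on} $S$. Matrices are ordered entrywise, and have an associative, monotone product and a transpose:
$$
(AB)_{sr}=\bigvee\nolimits_t A_{st}\wedge B_{tr},\qquad (A^\circ)_{st}=A_{ts}.
$$
A relation is a matrix with entries $0$ and $1$, a function is identified with its graph, and $I$ is the identity. Thus products are read from left to right. The products $AR$ and $RA$ with a relation $R$ make sense even if $L$ is only a sup-lattice. For a function $f:S\to S'$ and matrices $A$ on $S$, $B$ on $S'$, the equation $Af=fB$ says
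\begin{equation}\label{push}
B_{f(s),\,t'}=\bigvee_{f(t)=t'}A_{st}\qquad(s\in S,\ t'\in S').
\end{equation}

Call $A$ \emph{orthogonal} if $AA^\circ=I$ and $A^\circ A=I$. This means that each row and each column is a \emph{partition}, that is, a family of pairwise disjoint elements with supremum $1$. These are the $\ell$-bijections of \cite{DS}.

\begin{para}\label{partition}
If $(x_i)$ and $(y_i)$ are partitions and $x_i\le y_i$ for all $i$, then they are equal, because $y_i=\bigvee_j y_i\wedge x_j=x_i$.
\end{para}

\begin{proposition}\label{inverse}
If $AB=I$ and $BA=I$, then $B=A^\circ$.
\end{proposition}
\begin{proof}
We have $A_{st}=A_{st}\wedge(BA)_{tt}\le\bigvee_r A_{st}\wedge B_{tr}$. The terms with $r\neq s$ lie below $(AB)_{sr}=0$, so $A_{st}\le B_{ts}$. Now exchange $A$ and $B$.
\end{proof}

\begin{proposition}\label{intertwine}
Let $A$ and $B$ be orthogonal matrices on $S$ and $S'$.

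1) A relation $R\subset S\times S'$ satisfies $AR=RB$ if and only if $A_{st}\wedge B_{s't'}=0$ whenever exactly one of $(s,s')$, $(t,t')$ belongs to $R$.

2) A function $f:S\to S'$ satisfies $Af=fB$ if and only if $A_{st}\le B_{f(s)f(t)}$ for all $s,t$. In that case also $Bf^\circ=f^\circ A$.
\end{proposition}
\begin{proof}
1) The inequalities $AR\le RB$ and $RB\le AR$ are equivalent to $ARB^\circ\le R$ and $A^\circ RB\le R$ respectively. Written in entries, these are the two halves of the stated condition.

2) The stated inequalities say that $Af\le fB$. The rows of both sides are partitions, so this is equivalent to equality by \ref{partition}. For the last claim, transpose $Af=fB$, then multiply by $B$ on the left and by $A$ on the right.
\end{proof}

\section{On cones of matrices}

Consider a family $N$ consisting of a matrix $N^X$ on $FX$ for each $X\in\E$, with entries in a sup-lattice $L$. As in \cite{DS}, it is a \emph{$\Diamond$-cone} if
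$$
N^X\,FR=FR\;N^Y\qquad\text{for every relation }R\subset X\times Y\text{ of }\E,
$$
and a \emph{$\rhd$-cone} if $N^X_{ab}\le N^Y_{Ff(a),Ff(b)}$ for every arrow $f:X\to Y$. A $\Diamond$-cone satisfies \eqref{push} along every $Ff$. Its transpose is again a $\Diamond$-cone, as one sees by transposing the equation for the opposite of $R$.

\begin{proposition}\label{cones}
A family $N$ of orthogonal matrices over a locale is a $\rhd$-cone if and only if it is a $\Diamond$-cone. In that case
$$
N^1_{**}=1,\qquad N^{X\times Y}_{(a,c),(b,d)}=N^X_{ab}\wedge N^Y_{cd}.
$$
\end{proposition}
\begin{proof}
By \ref{intertwine}(2), the $\rhd$ condition is the $\Diamond$ condition for graphs of arrows, and it implies the $\Diamond$ condition for their opposites. This suffices, since $FR=(Fp)^\circ Fq$ for a relation $R$ with projections $p,q$.

The first formula holds by orthogonality. In the second, the projections of $X\times Y$ give $\le$. For fixed $(a,c)$ both sides are partitions indexed by $(b,d)$, so \ref{partition} gives equality.
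\end{proof}

\begin{proposition}\label{universal}
There are a sup-lattice $H$ and a $\Diamond$-cone $M$ in $H$ such that every $\Diamond$-cone in a sup-lattice $L$ is the image of $M$ under a unique linear map $H\to L$. Every element of $H$ is a supremum of entries $[X,a,b]:=M^X_{ab}$.
\end{proposition}
\begin{proof}
Fix a set of generators of $\E$. Every $a\in FX$ has the form $Ff(c)$ with $f:C\to X$ and $C$ a generator. By \eqref{push}, a $\Diamond$-cone is therefore determined by its matrices at the generators. So the $\Diamond$-cones with entries in $2$, which are the natural relations $T\Rightarrow T$, form a set $Q$. Put
$$
[X,a,b]=\{\phi\in Q:\ \phi^X_{ab}=1\},
$$
and let $H$ consist of all unions of these subsets of $Q$. They form a $\Diamond$-cone $M$, since the equations can be tested at each $\phi$.

Let $N$ be a $\Diamond$-cone in $L$. Suppose that $[X,a,b]\subset\bigcup_i[X_i,a_i,b_i]$, and put $v=\bigvee_iN^{X_i}_{a_ib_i}$. The cone $\chi_v(N)\in Q$ lies in no $[X_i,a_i,b_i]$, hence not in $[X,a,b]$. That is, $N^X_{ab}\le v$. So $[X,a,b]\mapsto N^X_{ab}$ extends, uniquely, to a linear map.
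\end{proof}

\begin{proposition}\label{locale}
The sup-lattice $H$ is a locale, and every $M^X$ is orthogonal.
\end{proposition}
\begin{proof}
Consider the rule
\begin{equation}\label{product}
[X,a,b]\cdot[Y,c,d]=[X\times Y,(a,c),(b,d)].
\end{equation}
The right side is a $\Diamond$-cone in each of the two triples separately, by the equations of $M$ for the relations $R\times\Delta_Y$ and $\Delta_X\times R$. Hence the rule extends to a bilinear product on $H$.

Apply \eqref{push} to $X\times1\cong X\cong1\times X$. This shows that $u=[1,*,*]$ is a two-sided unit. Applying it to $X\to1$ and to the diagonal $X\to X\times X$ gives
\begin{equation}\label{rows}
\bigvee\nolimits_b[X,a,b]=u,\qquad
[X,a,b]\cdot[X,a,b']=\begin{cases}[X,a,b]&\text{if }b=b',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So $u$ is the top element, whence $x\cdot y\le x\wedge y$. Also every $z\in H$ is a supremum of idempotents, so $z\le z\cdot z$. Taking $z=x\wedge y$ gives $x\wedge y\le x\cdot y$. The product is therefore $\wedge$, and $H$ is a locale.

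Now \eqref{rows} says that the rows of $M^X$ are partitions. Applying \eqref{push} to the transposed cone gives the same for the columns.
\end{proof}

\section{The identification of $\Cmd(G)$ with $\Rel(\beta^G)$}

Let $G$ be any localic group.

\begin{para}{\bf Comodules and actions.}
The category $\Cmd(G)$ consists of the $G$-comodules whose underlying sup-lattice is a power set $\ell S$. A linear map $\ell S\to G\otimes\ell S$ has the form $s\mapsto\bigvee_tA_{st}\otimes t$ for a unique matrix $A$ on $S$. The comodule axioms then read
\begin{equation}\label{coaction}
w(A_{sr})=\bigvee\nolimits_tA_{st}\otimes A_{tr},\qquad e(A_{st})=I_{st}.
\end{equation}
A comodule morphism $(S,A)\to(S',B)$ is a relation $R$ with $AR=RB$.

An object of $\beta^G$, or \emph{$G$-set}, is a set $S$ with an orthogonal matrix $A$ satisfying \eqref{coaction} and $\iota(A_{st})=A_{ts}$. A morphism of $G$-sets is a function $f$ with $A_{st}\le B_{f(s)f(t)}$ (see \cite{D}, \cite[\S4]{DS}). By \ref{intertwine}(2), morphisms satisfy \eqref{push}.
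\end{para}

\begin{para}\label{objects}
\emph{The two categories have the same objects.} Indeed, suppose that $A$ satisfies \eqref{coaction}. The antipode axioms, evaluated at $A_{sr}$, say that $A\,\iota(A)=I=\iota(A)\,A$, where $\iota$ is applied entrywise. By \ref{inverse}, $\iota(A)=A^\circ$ and $A$ is orthogonal.
\end{para}

\begin{para}{\bf Orbits.}
In a $G$-set write $s\sim t$ if $A_{st}\neq0$. This relation is reflexive because $e(A_{ss})=1$, and symmetric because $\iota(A_{st})=A_{ts}$. It is transitive because $w(A_{sr})\ge A_{st}\otimes A_{tr}$, by \ref{sup}. Its classes are the \emph{orbits}, and a union of orbits is called \emph{invariant}. The restriction of $A$ to an invariant subset still satisfies \eqref{coaction}, so such a subset is a $G$-set.
\end{para}

\begin{theorem}\label{comod}
Finite limits and images in $\beta^G$ are computed as in sets, and the subobjects of a $G$-set are its invariant subsets. There is an isomorphism of categories $\Rel(\beta^G)=\Cmd(G)$ which is the identity on underlying sets and relations.
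\end{theorem}
\begin{proof}
The one-point $G$-set is terminal. Given $(S,A)$ and $(S',B)$, the matrix $A_{st}\wedge B_{s't'}$ on $S\times S'$ satisfies \eqref{coaction}, since $w$ and $e$ preserve $\wedge$. By the definition of morphism, it is their product. Proposition \ref{intertwine}(1) now says:
\begin{equation}\label{invariant}
R\subset S\times S'\text{ is invariant}\iff AR=RB.
\end{equation}

Let $f$ and $g$ be morphisms from $(S,A)$ and $(S',B)$ to $(S'',K)$. Their pullback in sets is the relation $fg^\circ$, and $Afg^\circ=fKg^\circ=fg^\circ B$ by \ref{intertwine}(2). So it is invariant, and it is the pullback in $\beta^G$. In particular monomorphisms are injective. By \eqref{push}, the image of a morphism is invariant, and an injective morphism is an isomorphism onto its image. This proves the first sentence.

The relations of $\beta^G$ are thus the invariant subsets of products, composed as in sets. The second sentence follows from \ref{objects} and \eqref{invariant}.
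\end{proof}

\section{The two contexts of a pointed topos}\label{contexts}

We recall the definitions from \cite[\S5]{DS}.

\begin{para}{\bf The Tannakian context.}
The coend $End^\vee(T)$ is the universal $\Diamond$-cone in sup-lattices, that is, the pair $(H,M)$ of \ref{universal}. Its Hopf algebra structure, given by the usual Tannakian formulas \cite{JS}, has product \eqref{product}, unit $[1,*,*]$, and
\begin{equation}\label{hopf}
\begin{gathered}
w[X,a,b]=\bigvee\nolimits_c[X,a,c]\otimes[X,c,b],\\
e[X,a,b]=I_{ab},\qquad\iota[X,a,b]=[X,b,a].
\end{gathered}
\end{equation}
The lifting $\wT:\Rel(\E)\to\Cmd(H)$ sends $X$ to $(FX,M^X)$ and $R$ to $FR$.
\end{para}

\begin{para}{\bf The Galois context.}
The locale $Aut(F)$ is the universal $\rhd$-cone of orthogonal matrices in the category of locales. Its group structure is defined on the entries of that cone by the same formulas \eqref{hopf}. The lifting $\wF:\E\to\beta^{Aut(F)}$ sends $X$ to $FX$ with its universal matrix, and $f$ to $Ff$.
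\end{para}

\begin{theorem}\label{HG}
The pair $(H,M)$ has the universal property of $Aut(F)$, and \eqref{hopf} makes $H$ a localic group. Hence there is a unique isomorphism of localic groups $End^\vee(T)\cong Aut(F)$ matching the two cones.
\end{theorem}
\begin{proof}
By \ref{locale} and \ref{cones}, $M$ is a $\rhd$-cone of orthogonal matrices in a locale. Let $N$ be another one, in a locale $L$. By \ref{cones} it is a $\Diamond$-cone, so it is the image of $M$ under a unique linear map $\sigma:H\to L$. The formulas of \ref{cones} hold for both $M$ and $N$. So $\sigma$ preserves $1$ and the infimum of any two entries. By distributivity it is a locale morphism.

The right sides of \eqref{hopf} are the entries of $(M^X\otimes1)(1\otimes M^X)$, $I$ and $(M^X)^\circ$. These are $\Diamond$-cones of orthogonal matrices, since such cones are stable under locale morphisms, products and transposition. So $w,e,\iota$ are well defined locale morphisms. On entries, the Hopf axioms say that the matrix product is associative, that $I$ is its unit, and that $(M^X)^\circ$ is inverse to $M^X$.
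\end{proof}

From now on $G=H$. Then $\wF X$ and $\wT X$ are both $(FX,M^X)$, and $\wF$ preserves finite products by \ref{cones}. For a subobject $U\subset X$, Theorem \ref{comod} identifies $\wF U$ with the invariant subset $FU$ of $\wF X$.

\section{The main theorem}\label{mainsec}

The first proposition gives the transitivity theorem of \cite{D}.

\begin{proposition}\label{transitive}
If $\E$ is atomic, the orbits of $\wF X$ are the nonempty sets $FC$, where $C$ ranges over the atoms of $X$.
\end{proposition}
\begin{proof}
The sets $FC$ are invariant and disjoint, and they cover $FX$. Put $\phi^X_{ab}=1$ if $a$ and $b$ lie in the same $FC$, and $\phi^X_{ab}=0$ otherwise. We claim that $\phi$ is a $\Diamond$-cone.

Take $R\subset X\times Y$, atoms $C\subset X$ and $D\subset Y$, and elements $a\in FC$, $d\in FD$. Let $R'=R\cap(C\times D)$. Then
\begin{align*}
(\phi^X\,FR)_{ad}=1&\iff d\text{ is in the image of }FR'\to FD,\\
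(FR\;\phi^Y)_{ad}=1&\iff a\text{ is in the image of }FR'\to FC.
\end{align*}
If $R'=0$, both conditions fail. Otherwise $R'\to C$ and $R'\to D$ are epi, and both hold. This proves the claim.

So for $a,b\in FC$ we have $\phi\in[X,a,b]$, and therefore $[X,a,b]\neq0$.
\end{proof}

The second proposition holds for every pointed topos.

\begin{proposition}\label{local}
Let $(S,A)$ be a $G$-set and $s\in S$. There are $X\in\E$ and $a\in FX$ such that the orbit of $(a,s)$ in $\wF X\times S$ projects injectively to $FX$.
\end{proposition}
\begin{proof}
The element $A_{ss}$ is a supremum of entries of $M$, and $e(A_{ss})=1$. So $[X,a,a]\le A_{ss}$ for some $X$ and $a$. Let $(b,t)$ be in the orbit of $(a,s)$, which means that $[X,b,a]\wedge A_{ts}\neq0$. Applying $w$ to $[X,a,a]\le A_{ss}$ and keeping one term on the left, we get
$$
[X,a,b]\otimes[X,b,a]\ \le\ \bigvee\nolimits_rA_{sr}\otimes A_{rs}.
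$$
Now apply the linear map $H\otimes H\to H$ which sends $x\otimes y$ to $x$ if $y\wedge A_{ts}\neq0$, and to $0$ otherwise. The columns of $A$ are partitions, so only the term $r=t$ survives on the right. Thus $[X,a,b]\le A_{st}$. Moreover $[X,a,b]\neq0$, since $b\sim a$. As the rows of $A$ are partitions, $b$ determines $t$.
\end{proof}

\begin{theorem}\label{main}
For any pointed topos the following are equivalent:

1) The Galois lifting $\wF$ is an equivalence.

2) The Tannaka lifting $\wT$ is an equivalence.

3) The topos $\E$ is connected atomic.

4) For every $X$, the map $U\mapsto FU$ is a bijection from the subobjects of $X$ to the invariant subsets of $\wF X$.
\end{theorem}
\begin{proof}
The arrows $X\to Y$ of $\Rel(\E)$ are the subobjects of $X\times Y$. By \eqref{invariant}, the arrows $\wT X\to\wT Y$ are the invariant subsets of $\wF(X\times Y)$. So 4) says precisely that $\wT$ is full and faithful, and 2) implies 4). Also 1) implies 4), because an equivalence is bijective on subobjects.

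\vspace{1ex}

$3)\Rightarrow4)$. For an atom $C$ the arrow $C\to1$ is epi, so $FC\neq\emptyset$. By \ref{transitive}, $C\mapsto FC$ is a bijection from the atoms of $X$ to the orbits of $\wF X$. Take unions.

\vspace{1ex}

$4)\Rightarrow3)$. The bijection preserves intersections, so it is an order isomorphism. The orbits of $\wF X$ therefore correspond to disjoint atoms with union $X$. Since $\wF1$ has a single orbit, $1$ is an atom.

\vspace{1ex}

$4)\Rightarrow1)$. An arrow is determined by its graph, so $\wF$ is faithful. The graph of a morphism $\wF X\to\wF Y$ is invariant, so it equals $FR$ for some $R\subset X\times Y$. The projection $p:R\to X$ becomes bijective under $F$. By 4), the image of $p$ is all of $X$, and the diagonal is all of $R\times_XR$. So $p$ is invertible and $R$ is the graph of an arrow. Thus $\wF$ is full.

Let $S$ be a $G$-set. For $s\in S$, the orbit given by \ref{local} is isomorphic to an invariant subset of some $\wF X$, hence by 4) to some $\wF U_s$. Its second projection is a morphism $\wF U_s\to S$ whose image contains $s$. Put $Y=\coprod_sU_s$. Since $\wF Y$ is the disjoint union of the invariant subsets $FU_s$, these morphisms assemble into a surjective morphism $g:\wF Y\to S$.

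The kernel pair of $g$ is invariant, so it equals $FR$ for some $R\subset Y\times Y$. Let $q:Y\to Z$ be the coequalizer of $R\rightrightarrows Y$. As $F$ preserves coequalizers, $Fq$ and $g$ are surjections with the same kernel pair. They therefore induce a bijection $FZ\cong S$. By \eqref{push}, the matrix on the target of a surjective morphism is determined by the matrix on its source. So this bijection is an isomorphism $\wF Z\cong S$.

\vspace{1ex}

$4)\Rightarrow2)$. We know that $\wT$ is full and faithful. By \ref{objects} every object of $\Cmd(H)$ is a $G$-set, and we have just shown that it is isomorphic to some $\wF Z$. The graph of this isomorphism is an isomorphism of comodules with $\wT Z$.
\end{proof}

\end{document}
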